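# A strong substitution lemma for multiple context-free languages, with applications to $F_2\times\mathbb Z$, amenable groups and hyperbolic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We strengthen the Substitution Lemma of Duncan, Elder, Frenkel and Lyu. We remove its pumping alternative, and we add a version in which many substitutions are made independently. Using the new lemma we prove that the word problem of $F_2\times\mathbb Z$ is not multiple context-free, as conjectured by Gilman, Kropholler and Schleimer. We also prove that a finitely generated amenable group has multiple context-free word problem exactly when it is virtually abelian, and a hyperbolic group exactly when it is virtually free. Finally, in any group with multiple context-free word problem, all finitely generated subgroups are undistorted.

## 1. Introduction

We abbreviate "multiple context-free" to MCF. For a tuple of words $\mathbf u=(u_1,\dots,u_s)$ and a *context* $\mathbf w=(w_0,\dots,w_s)$, put
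$$\mathbf w[\mathbf u]=w_0u_1w_1\cdots u_sw_s .$$
We call $s$ the *arity*. A *rectangle* of a language $L$ is a pair $(U,W)$, where $U$ is a nonempty set of tuples and $W$ a nonempty set of contexts, all of the same arity, such that $\mathbf w[\mathbf u]\in L$ for all $\mathbf u\in U$ and $\mathbf w\in W$. When some letters of a word are marked, $|\cdot|_\#$ counts marked letters.

### 1.1 Previous results

**Languages.** Seki, Matsumura, Fujii and Kasami [SMFK] proved that every infinite MCF language contains *some* pumpable word. The corresponding statement for all long words is false [KKMSY].

Duncan, Elder, Frenkel and Lyu found a replacement that applies to all long words, the *Substitution Lemma* [DEFL, Theorem 4.5]. Let $L$ be an infinite $k$-MCF language and let $\mu\ge1$. Their lemma provides finitely many rectangles $(U_i,W_i)$ of arity at most $k$ and a constant $N$. Every $x\in L$ with $|x|_\#\ge N$ satisfies one of the following.

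* **(a)** $x=x_1yx_2$, where $\mu\le|y|\le N$ and $x_1y^nx_2\in L$ for all $n\ge0$.
* **(b)** $x=\mathbf w[\mathbf u]$, where $(\mathbf u,\mathbf w)\in U_i\times W_i$, the set $U_i$ is infinite, and $\mu\le|\mathbf u|_\#\le N$.

A second version replaces the inequalities in (b) by $|\mathbf u|_\#\ge\mu$ and $|\mathbf w|_\#\ge\lambda$, with $N$ depending also on $\lambda$. Alternative (a) ignores where the marks are. The lemma therefore says nothing further about a word that has one suitable short pumpable factor.

**Groups.** Call a finitely generated group *MCF* if its word problem is MCF. This property does not depend on the generating set, and it passes to finitely generated subgroups and finite-index overgroups [GKS]. Virtually free groups [MS] and virtually abelian groups [Sa, Ho] are MCF. So are fundamental groups of finite graphs of MCF groups with finite edge groups [KS].

Gilman, Kropholler and Schleimer [GKS] proved that a virtually nilpotent MCF group is virtually abelian. They also excluded finite-volume hyperbolic 3-manifold groups and certain right-angled Artin groups, including $F_2\times F_2$. The paper [DEFL] reproves the last result and shows that MCF groups have decidable rational subset membership. See [Yu, §5] for a recent overview.

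The following problems are posed in [GKS], and to my knowledge they have remained open.

1. Conjecture: $F_2\times\mathbb Z$ is not MCF. This is also recorded as open in [DEFL].
2. Conjecture: a right-angled Artin group is MCF exactly when its graph is a disjoint union of cliques.
3. Are the groups of closed orientable surfaces of genus at least 2 MCF?
4. Are lattices in the geometries $\mathbb H^2\times\mathbb R$ and $\widetilde{\mathrm{SL}}_2(\mathbb R)$ MCF?
5. Does a distorted subgroup prevent a group from being MCF?

### 1.2 New results

**Theorem A (Strong Substitution Lemma).** *Let $L$ be an infinite $k$-MCF language. There exist*

* *an integer $r\ge1$,*
* *rectangles $(U_1,W_1),\dots,(U_M,W_M)$ of $L$, of arity at most $k$, with every $U_i$ infinite,*
* *finitely many sets $V_j$ of tuples, each set having a fixed arity at most $2k$,*

*such that the following hold for every $x\in L$ with $m$ marked letters and every real $t$ with $1\le t\le m$.*

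**(i)** *For some $i$ there is $(\mathbf u,\mathbf w)\in U_i\times W_i$ with $x=\mathbf w[\mathbf u]$ and $t\le|\mathbf u|_\#\le rt$.*

**(ii)** *There is a factorisation $x=w_0v_1w_1\cdots v_pw_p$ with $|w_0\cdots w_p|\le rm/t$, and a partition of the factors $v_1,\dots,v_p$ into at most $rm/t$ pieces, with these properties. Each piece has fewer than $t$ marked letters. Each piece, read from left to right, is a tuple in a set $V_j$ assigned to it. Replacing all the pieces independently by arbitrary members of their assigned sets gives a word of $L$.*

Part (i) implies both versions of the lemma of [DEFL], always with alternative (b), and its conclusion is strictly stronger (Proposition 1). The proof of Theorem A is short. Most of our work goes into the next theorem.

**Theorem B.** *Let $G$ be a finitely generated MCF group.*

1. *Every finitely generated subgroup of $G$ is undistorted.*
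2. *If $G$ is amenable, then $G$ is virtually abelian.*
3. *If $G$ has a central element of infinite order, then $G$ is virtually abelian.*
4. *If $G$ is hyperbolic, then $G$ is virtually free.*

**Corollary C.**

1. *$F_2\times\mathbb Z$ is not MCF, and neither is the group of any closed hyperbolic surface.*
2. *A right-angled Artin group is MCF if and only if its graph is a disjoint union of cliques.*
3. *The fundamental group of a closed orientable 3-manifold is MCF if and only if every prime summand is modelled on $S^3$, $S^2\times\mathbb R$ or $\mathbb E^3$.*

These results settle all five problems above.

**Sources of ideas.** Choosing a node of prescribed weight in a derivation tree is in the spirit of Ogden's lemma. Counting the possible positions of a cut comes from the interchange lemma [ORW]. Rectangles come from communication complexity; see [MV] for their use with context-free grammars. Return probabilities of amenable groups have been used in a related way to study cogrowth series [BM]. Section 5 uses a familiar observation from the isoperimetry of trees: in a complete binary tree, a set with small boundary contains a number of leaves with few signed binary digits.

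## 2. The Strong Substitution Lemma

A $k$-MCF grammar has finitely many nonterminals, each of arity at most $k$, and a start symbol of arity 1. It has finitely many rules
$$A(\alpha_1,\dots,\alpha_s)\leftarrow B_1(\mathbf y_1),\dots,B_d(\mathbf y_d)\qquad(d\ge0).$$
Here the $\mathbf y_j$ are disjoint lists of distinct variables, and the $\alpha_i$ are words in these variables and in terminal letters. Each variable occurs at most once in $\alpha_1\cdots\alpha_s$. Substituting tuples derived by the $B_j$ for the $\mathbf y_j$ gives a tuple derived by $A$.

We use two results of [SMFK]. First, without changing the language or increasing $k$, we may assume that each variable occurs *exactly* once in $\alpha_1\cdots\alpha_s$ (Lemma 2.2 there). Second, MCF languages are closed under intersection with regular languages.

### Proof of Theorem A

Fix such a grammar for $L$. Let $D\ge1$ bound both the number of premises and the number of terminal letters in any rule. Call a nonterminal *large* if it derives infinitely many tuples. Let $b\ge1$ bound the total length of every tuple derived by a nonterminal that is not large. Put $r=4Db$.

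Fix a derivation tree $T$ of $x$, with the root at the top. Each letter of $x$ is contributed by the rule at exactly one node of $T$.

**(i)** Let $A$ be a large nonterminal and $\sigma$ a permutation of its components. Let $U_{A,\sigma}$ consist of the tuples derived by $A$, reordered by $\sigma$. Let $W_{A,\sigma}$ consist of all contexts $\mathbf w$ such that $\mathbf w[\mathbf u]\in L$ for every $\mathbf u\in U_{A,\sigma}$. Our rectangles are the pairs $(U_{A,\sigma},W_{A,\sigma})$ with $W_{A,\sigma}\ne\emptyset$.

Consider the nodes whose nonterminal is large and whose subtree contributes at least $t$ marked letters. The root is one of them. Let $\nu$ be a lowest one, and let $A$ be its nonterminal. The subtree at each child of $\nu$ contributes at most $\max(t,b)\le bt$ marked letters. So the subtree at $\nu$ contributes at least $t$ and at most $D+Dbt\le rt$ marked letters.

Each component of the tuple derived at $\nu$ is copied exactly once into $x$, as a factor. Thus $x=\mathbf w[\mathbf u]$ with $\mathbf u\in U_{A,\sigma}$, where $\sigma$ and $\mathbf w$ depend only on the part of $T$ outside the subtree at $\nu$. That subtree may be replaced by any derivation from $A$. Hence $\mathbf w\in W_{A,\sigma}$.

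**(ii)** Repeatedly select a lowest node whose remaining subtree contributes at least $t$ marked letters, and delete that remaining subtree. The process stops after at most $m/t$ steps.

Add the root to the selected nodes, and close the resulting set under lowest common ancestors in $T$. This closure at most doubles the size of a set. We obtain a set $Z$ with
$$|Z|\le2(m/t+1)\le4m/t .$$
The nodes of $Z$ contribute at most $D|Z|\le rm/t$ letters. These letters will form $w_0,\dots,w_p$.

By the selection rule, every component of $T-Z$ contributes fewer than $t$ marked letters. The top node of a component is a child of a node of $Z$, so there are at most $D|Z|\le rm/t$ components. At most one node of $Z$ has its parent in a given component, because the lowest common ancestor of two such nodes would lie in that component.

A component is therefore either a complete derivation from some nonterminal $A$, or a derivation from $A$ with one hole, labelled by a nonterminal $B$.

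* In the first case it yields at most $k$ terminal words.
* In the second case it yields a tuple of words in which each variable of the hole occurs exactly once. Deleting the terminal letters gives its *shape*. The tuple is determined by its shape and by the terminal words filling the gaps before, between and after the variables. There are $\operatorname{arity}(A)+\operatorname{arity}(B)\le2k$ such words, some possibly empty.

In both cases, these terminal words form the piece belonging to the component.

Now treat each of these terminal words as a separate formal symbol, and evaluate $T$. Every symbol occurs exactly once in the result. The result depends only on the rules at $Z$, the shapes, and the way they are attached to one another. This gives the factorisation of $x$.

Define the *type* of a piece to consist of $A$, the label $B$ and the shape if there is a hole, and the left-to-right order of the piece's symbols. There are finitely many types. For each type, let $V_j$ be the set of tuples yielded by all derivations with that top label, hole label and shape, listed in that order. Replacing each component by any such derivation gives a derivation tree with the same formal evaluation. This proves (ii). ∎

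### Terminology

A factorisation $x=\mathbf w[\mathbf u]$ with $(\mathbf u,\mathbf w)\in U_i\times W_i$ is a *cut of index $i$*. Letters of $\mathbf u$ are *inside* and letters of $\mathbf w$ are *outside*. The at most $2k$ boundaries between consecutive factors are the *cut points*. The index and the positions of the cut points together form the *layout*. For words of length $n$,
$$\text{there are at most } M(n+1)^{2k}\text{ layouts.}\tag{1}$$

For each $i$ we fix one pair $(\mathbf u^i,\mathbf w^i)\in U_i\times W_i$. Every cut $x=\mathbf w[\mathbf u]$ of index $i$ satisfies
$$\mathbf w^i[\mathbf u]\in L\qquad\text{and}\qquad\mathbf w[\mathbf u^i]\in L.\tag{2}$$

**Proposition 1.** *The conclusion of Theorem A(i) implies the conclusion of [DEFL, Theorem 4.5]. There is a language that satisfies the latter with $k=1$ and fails the former for every $k$.*

*Proof.* For the implication, take $t=\mu$ and $N=r\mu+\lambda$. If $|x|_\#\ge N$, then one cut satisfies both $\mu\le|\mathbf u|_\#\le r\mu$ and $|\mathbf w|_\#\ge\lambda$.

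For the second statement, let
$$L_0=\{ucv: u,v\in\{a,b\}^*,\ |u|\ne|v|\}\ \cup\ \{y^ncy^n: n\ge1,\ y\in\{a,b\}^n\}.$$
Suppose $ucv\in L_0$ has length at least $2\mu+3$, and assume by symmetry that $|u|\ge|v|$. Choose $d\in\{\mu,\mu+1\}$ with $d\neq|u|-|v|$. Deleting or repeating the first $d$ letters of $u$ makes the two sides unequal in length. So every long word of $L_0$ satisfies alternative (a), and the conclusion of [DEFL] holds with any single rectangle of arity 1.

Suppose that the conclusion of Theorem A(i) holds for $L_0$. Apply it to the $2^n$ words $y^ncy^n$, with all $m=2n^2+1$ letters marked and $t=m/(2r)$. For large $n$, (1) gives two words $y\ne y'$ whose cuts have the same layout.

Some inside factor has length at least $m/(2rk)$, and some outside factor has length at least $m/(2k+2)$. For large $n$, each of these two factors covers one of the $2n$ displayed copies of $y$. Combine the inside for $y$ with the outside for $y'$. The resulting word has $c$ in the middle, and both $y$ and $y'$ occur among its $2n$ blocks. It is not in $L_0$, contradicting the rectangle property. ∎

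From now on, generating alphabets are finite, nonempty and closed under formal inverses. We write $=_G$ for equality in $G$.

## 3. Subgroups are undistorted

*Proof of Theorem B(1).* Let $\Sigma$ and $\Delta$ be disjoint generating alphabets for $G$ and for a subgroup $H$. Let $L$ be the set of words in $\Sigma^*\Delta^*$ that represent $1$. This is an infinite MCF language, so Theorem A applies. In each set $V_j$ that contains a tuple of words over $\Delta$, fix one such tuple. Let $b$ bound the total lengths of the fixed tuples.

Let $u\in\Sigma^*$ be a nonempty word representing $h\in H$. Choose $v\in\Delta^*$ with $uv\in L$, mark the letters of $u$, and apply Theorem A(ii) with $t=1$. No piece contains a marked letter, so every piece is a tuple over $\Delta$. Replace each piece by the fixed tuple of its set.

The new word lies in $L$, and its $\Sigma$-letters still spell $u$. It therefore equals $uv'$ for some $v'\in\Delta^*$. Its length is at most $r|u|+br|u|$. Since $v'$ represents $h^{-1}$, the $\Delta$-length of $h$ is at most $r(1+b)|u|$. ∎

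## 4. Amenable groups

Let $\Sigma$ generate $G$ and put $d=|\Sigma|$. Let $q_n$ be the maximum, over $g\in G$, of the probability that a uniformly random word of length $n$ represents $g$. Then
$$q_n/d\le q_{n+1}\le q_n .$$
For even $n$ the maximum is attained at $g=1$, by the Cauchy–Schwarz inequality. We use two classical results; see [Wo].

* **Kesten.** If $q_n$ decays exponentially, then $G$ is not amenable.
* **Gromov and Varopoulos.** If $G$ is not virtually nilpotent, then $n^Dq_n\to0$ for every $D$.

*Proof of Theorem B(2).* Apply Theorem A to the word problem of $G$. Let $b$ bound the total lengths of the $\mathbf u^i$ and the $\mathbf w^i$.

Let $n\ge2r$ be even. Mark all letters and take $t=n/(2r)$. Each of the $d^nq_n$ trivial words of length $n$ then has a cut whose number $m$ of inside letters lies in $[n/(2r),n/2]$.

Fix a layout, with index $i$. A word with a cut of this layout is determined by the pair $(\mathbf w^i[\mathbf u],\mathbf w[\mathbf u^i])$. By (2), both entries are trivial words. Their lengths are fixed by the layout and lie in $[m,m+b]$ and $[n-m,n-m+b]$ respectively. So at most
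$$d^{m+b}q_m\cdot d^{n-m+b}q_{n-m}$$
words have a cut of this layout. By (1), for some $m\in[n/(2r),n/2]$,
$$q_n\le Md^{2b}(n+1)^{2k}q_mq_{n-m}.$$

For odd $n$, apply this to $n-1$ and use $q_n\le q_{n-1}$ and $q_{n-1-m}\le dq_{n-m}$. We obtain a constant $C$ such that for every $n\ge2r$ there is an integer $m\in[n/(4r),n/2]$ with
$$q_n\le Cn^{2k}q_mq_{n-m}.$$
Put $y_n=C(4r)^{4k}n^{2k}q_n$. Both $m$ and $n-m$ are at least $n/(4r)$, so
$$y_n\le y_my_{n-m}.\tag{3}$$

Suppose that $G$ is not virtually nilpotent. Then $y_n\to0$, so there is $N\ge2r$ with $y_n\le1/2$ for all $n\ge N$. We claim that
$$y_n\le2^{-n/(4rN)}\qquad\text{for all }n\ge N.$$
This is clear for $n\le4rN$. For $n>4rN$, both $m$ and $n-m$ lie in $[N,n-1]$, and the claim follows from (3) by induction. Hence $q_n$ decays exponentially, and $G$ is not amenable.

An amenable MCF group is therefore virtually nilpotent. By [GKS] it is virtually abelian. ∎

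## 5. Central elements and $F_2\times\mathbb Z$

**Proposition 2.** *Let $G$ be an MCF group with a central element $z$ of infinite order. Then $Q=G/\langle z\rangle$ has polynomial growth.*

This already shows that $F_2\times\mathbb Z$ is not MCF. It also implies Theorem B(3): the group $Q$ is amenable, hence so is $G$, and Theorem B(2) applies.

The idea is to walk around a binary tree with long random labels, inserting powers of $z$ at the leaves. The random labels force every cut to have small boundary in the tree. This leaves so few possibilities for the numbers of inside leaves that the powers can be chosen never to cancel.

*Proof.* Take a generating alphabet $\Sigma$ containing $z$ and a letter that represents $1$. Suppose the word problem is $k$-MCF, and apply Theorem A to it. Let $\beta(\ell)$ be the number of elements of $Q$ represented by words of length $\ell$. This is the growth function of $Q$. Assume, for a contradiction, that $\beta(\ell)/\ell^{2k}$ is unbounded.

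**Step 1: choose a ratio.** Put $K=12k+1$. For $h\ge1$, let $S_h$ be the set of integers in $[0,2^h)$ that are congruent modulo $2^h$ to a sum of $K$ terms from
$$\{0,\pm1,\pm2,\pm4,\dots,\pm2^{h-1}\}.$$
Then $|S_h|\le(2h+1)^K$. Fix $h$ so large that $t=2^h/(2r)$ satisfies
$$t>2(4k+1)(2h+1)^{2K}.$$

Consider the closed intervals of radius $(4k+1)/t$ centred at the numbers $a/(a+b)$, where $a,b\in S_h$ and $a+b>0$. There are finitely many, and their total length is less than $1$. So there is a dyadic rational $\theta=p/2^g\in(0,1)$ such that
$$\Bigl|\theta-\frac a{a+b}\Bigr|>\frac{4k+1}t\qquad\text{for all }a,b\in S_h\text{ with }a+b>0.\tag{4}$$

**Step 2: define the word.** Let $T$ be the complete binary tree with $2^{g+h}$ leaves. Call its leftmost $p2^h$ leaves *positive* and the others *negative*. For an integer $\lambda\ge1$, to be chosen later, put
$$e_v=\begin{cases}\lambda(2^g-p)&\text{if $v$ is a positive leaf,}\\-\lambda p&\text{if $v$ is a negative leaf.}\end{cases}$$
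Then $\sum_ve_v=0$ and $0<|e_v|\le\lambda2^g$.

Give each vertex $v$ a label $y_v\in\Sigma^\ell$, also to be chosen later. Define
$$X_v=\begin{cases}y_v\,z^{e_v}\,y_v^{-1}&\text{if $v$ is a leaf,}\\ y_v\,X_{v'}X_{v''}\,y_v^{-1}&\text{if $v$ has left child $v'$ and right child $v''$.}\end{cases}$$
Let $X$ be the word at the root. Since $z$ is central, $X=_G1$.

The displayed occurrences of $y_v$, $y_v^{-1}$ and $z^{e_v}$ are the *opening*, *closing* and *power blocks* of $v$. The blocks are nonempty and partition $X$. Deleting the power blocks gives a word $\bar X$ of length $2\ell|T|$ that does not depend on $\lambda$.

**Step 3: choose the labels, then $\lambda$.** We claim that $\ell$ and the labels can be chosen so that the following holds.

> $(*)$ Suppose $\bar X=\mathbf w[\mathbf u]$, where $\mathbf u$ has the arity of the $i$th rectangle and $\mathbf w^i[\mathbf u]=_Q1$. Then no vertex has one of its two blocks in $\bar X$ contained in a single factor of $\mathbf u$ and the other disjoint from all factors of $\mathbf u$.

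Fix $\beta(\ell)$ words of length $\ell$ that represent distinct elements of $Q$. Choose the labels independently and uniformly from these words. The positions of the blocks in $\bar X$ do not depend on this choice.

Fix $i$, the positions of the factors, and a vertex $v$ whose blocks are placed as forbidden in $(*)$. Condition on all labels except $y_v$. The equation $\mathbf w^i[\mathbf u]=_Q1$ then reads $\gamma\,y_v^{\pm1}\gamma'=_Q1$ with $\gamma,\gamma'$ fixed. It holds with probability at most $1/\beta(\ell)$. So $(*)$ fails with probability at most
$$\frac{M\,(2\ell|T|+1)^{2k}\,|T|}{\beta(\ell)}.$$
The tree $T$ is already fixed, so this is less than $1$ for a suitable $\ell$. Fix such an $\ell$, and fix labels satisfying $(*)$.

There are finitely many pairs consisting of an index $i$ and a factorisation $\bar X=\mathbf w[\mathbf u]$ of the corresponding arity. Since $z$ has infinite order, each pair admits at most one integer $E$ with $\mathbf w^i[\mathbf u]z^E=_G1$. Choose $\lambda\ge1$ with $\lambda\ge|E|$ for all these integers. The word $X$ is now fixed.

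**Step 4: cut the word.** Mark the first letter of $X_v$ for each leaf $v$. There are $2^{g+h}\ge t$ marks, so Theorem A(i) gives a cut $X=\mathbf w[\mathbf u]$ of some index $i$. Let $a$ and $b$ be the numbers of positive and negative leaves whose marked letter is inside. Then
$$t\le a+b\le rt<2^h.\tag{5}$$

Deleting the power blocks gives a factorisation $\bar X=\bar{\mathbf w}[\bar{\mathbf u}]$. Let $E$ be the exponent sum of the inside letters that belong to power blocks. By (2) and the centrality of $z$,
$$\mathbf w^i[\bar{\mathbf u}]\,z^E=_G1.$$
Hence $(*)$ applies to this factorisation, and
$$|E|\le\lambda.\tag{6}$$

**Step 5: $a$ and $b$ lie in $S_h$.** Call a vertex *bad* if a cut point lies within, or at an end of, one of its blocks in $X$. Otherwise call it *good*. Each cut point touches at most two blocks, so at most $4k$ vertices are bad.

Each block of a good vertex, together with the letters adjacent to it, lies in a single factor of the cut. By $(*)$, the opening and closing blocks of a good vertex are both inside or both outside.

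Put $\chi(v)=1$ if the first letter of $X_v$ is inside, and $\chi(v)=0$ otherwise. The opening block of a vertex is adjacent to that of its left child. Its closing block is adjacent to that of its right child. So $\chi$ agrees on any two adjacent good vertices. Each vertex has degree at most 3, so $\chi$ changes across at most $12k$ edges of $T$.

Let $\Lambda(v)$ be the set of leaves of the subtree rooted at $v$. Telescoping along paths from the root gives the following identity of functions on the leaves:
$$\chi=\chi(\mathrm{root})\,\mathbf 1_{\Lambda(\mathrm{root})}+\sum_{v\ne\mathrm{root}}\bigl(\chi(v)-\chi(\operatorname{parent}v)\bigr)\mathbf 1_{\Lambda(v)}.$$
At most $K$ of the coefficients are nonzero, and these equal $\pm1$.

Each set $\Lambda(v)$ of size $2^h$ consists of leaves of one sign. So if $|\Lambda(v)|\ge2^h$, the numbers of positive and of negative leaves in $\Lambda(v)$ are multiples of $2^h$. If $|\Lambda(v)|=2^j<2^h$, each of these numbers is $0$ or $2^j$. Sum the identity over the positive leaves, and separately over the negative leaves. Together with (5), this gives $a,b\in S_h$.

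**Step 6: the contradiction.** A good leaf $v$ contributes exactly $\chi(v)e_v$ to $E$. The contribution of a bad leaf differs from $\chi(v)e_v$ by at most $|e_v|\le\lambda2^g$. Also
$$\sum_{v\text{ a leaf}}\chi(v)e_v=\lambda\bigl(a(2^g-p)-bp\bigr)=\lambda2^g\bigl(a-\theta(a+b)\bigr).$$
By (6),
$$\lambda2^g\,|a-\theta(a+b)|\le\lambda+4k\lambda2^g .$$
Hence $|a-\theta(a+b)|\le4k+1$. Dividing by $a+b\ge t$ contradicts (4). ∎

## 6. Hyperbolic groups

Write $(x\cdot y)_p=\frac12\bigl(d(p,x)+d(p,y)-d(x,y)\bigr)$ for the Gromov product. Let $G$ be a hyperbolic group with boundary $\partial G$. We use the following standard facts; see [GH, Chapters 5, 7 and 8].

* **(H1)** Every sequence with $|g_n|\to\infty$ has a subsequence converging to a point of $\partial G$. If $g_n\to\xi\in\partial G$ and $(g_n\cdot h_n)_1\to\infty$, then $h_n\to\xi$. If two sequences converge to distinct boundary points, their Gromov products are bounded.
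* **(H2)** Stabilisers of boundary points are virtually cyclic. If $c$ has infinite order, then $c^n$ and $c^{-n}$ converge to distinct boundary points $c^{+\infty}$ and $c^{-\infty}$.
* **(H3)** If $f:\mathbb H^2\to G$ is a quasi-isometric embedding and $(x_n\cdot y_n)_{p_n}\to\infty$, then $(f(x_n)\cdot f(y_n))_{f(p_n)}\to\infty$.

The identity $(g\cdot gh)_1=|g|-(g^{-1}\cdot h)_1$ and (H1) give one more fact.

* **(H4)** If $g_n\to\xi$, $g_n^{-1}\to\eta$ and $h_n\to\zeta$, where $\xi,\eta,\zeta\in\partial G$ and $\zeta\ne\eta$, then $g_nh_n\to\xi$.

We also use the theorem of Bonk and Kleiner [BK]: *the hyperbolic plane embeds quasi-isometrically in every hyperbolic group that is not virtually free.* For closed hyperbolic surface groups this is immediate.

**Lemma 3.** *If $g_n\to\xi^+$ and $g_n^{-1}\to\xi^-$, with $\xi^\pm\in\partial G$, then $g_n\xi^-\ne\xi^+$ for all large $n$.*

*Proof.* Otherwise, pass to a subsequence with $g_n\xi^-=\xi^+$ for all $n$. The elements $\gamma_n=g_1^{-1}g_n$ fix $\xi^-$. Moreover
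$$\gamma_n\to g_1^{-1}\xi^+=\xi^-\qquad\text{and}\qquad\gamma_n^{-1}=g_n^{-1}g_1\to\xi^-.$$
The stabiliser of $\xi^-$ is thus infinite. By (H2) it has an infinite cyclic subgroup $\langle c\rangle$ of finite index.

Pass to a subsequence, and invert $c$ if necessary, so that $\gamma_n=c^{j_n}e$, where $e$ is a fixed element of the stabiliser and $j_n\to+\infty$. The two limits give $c^{+\infty}=\xi^-$ and $e^{-1}c^{-\infty}=\xi^-$. Hence $c^{+\infty}=c^{-\infty}$, contradicting (H2). ∎

*Proof of Theorem B(4).* Suppose that $G$ is hyperbolic and MCF but not virtually free. Let $f:\mathbb H^2\to G$ be a quasi-isometric embedding. There are only finitely many elements $f(p)^{-1}f(p')$ with $d(p,p')\le1$. Choose a generating alphabet that has a letter for each of them.

Fix $o\in\mathbb H^2$. Let $C_n$ be the oriented circle with centre $o$ and circumference $n$, divided by $n$ vertices into arcs of length 1. The *label* of an arc from $p$ to $p'$ is $f(p)^{-1}f(p')$. The labels of the unit arcs spell a trivial word $x_n$ of length $n$.

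**Step 1: alternating systems.** An *alternating system of size $s\ge1$* consists of an infinite set $I\subseteq\mathbb N$ and, for each $n\in I$, a subdivision of $C_n$ at vertices into consecutive arcs
$$A_1(n),B_1(n),\dots,A_s(n),B_s(n).$$
Arcs of length zero are allowed. Writing $a_i(n)$ and $b_i(n)$ for the labels, we require:

* **(S1)** The total length of the $A$-arcs and the total length of the $B$-arcs both tend to infinity along $I$.
* **(S2)** $a_1(m)b_1(n)\cdots a_s(m)b_s(n)=1$ for all $m,n\in I$.

Such a system exists. Apply Theorem A(i) to $x_n$ for $n\ge 2r$, with all letters marked and $t=n/(2r)$. Let $I$ be an infinite set of $n$ for which the cuts have the same index. Let $A_i$ be the arc spelling $u_i$. Let $B_i$ be the arc spelling $w_i$ for $i<s$, and let $B_s$ be the arc spelling $w_sw_0$.

The inside has length between $n/(2r)$ and $n/2$, which gives (S1). Inserting the inside of $x_m$ into the outside of $x_n$ gives a trivial word, and a cyclic permutation of it gives (S2).

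**Step 2: all arcs may be assumed long.** Take an alternating system of minimal size. We claim that the length of each of its $2s$ arcs tends to infinity.

Conditions (S1) and (S2) are preserved when the list of arcs is shifted cyclically by one place, which exchanges the roles of $A$ and $B$. So it suffices to treat $B_1$. Suppose its length does not tend to infinity. Then $s\ge2$ by (S1). Shrink $I$ so that $B_1(n)$ has bounded length and constant label.

Now merge $A_1(n)B_1(n)A_2(n)$ into a single $A$-arc. Condition (S1) survives because $B_1(n)$ has bounded length. Condition (S2) survives because $b_1(m)=b_1(n)$ for all $m,n\in I$. This gives a system of size $s-1$, contradicting minimality.

**Step 3: consecutive labels cancel.** Suppose two points of a hyperbolic circle of radius $R$ subtend the angle $\varphi\in[0,\pi]$. The shorter arc between them has length $\sigma=\varphi\sinh R$. Their distance $\rho$ satisfies
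$$\sinh(\rho/2)=\sinh R\,\sin(\varphi/2)\ge\sigma/\pi .$$
By Step 2, each arc of the system and its complement both have length tending to infinity. So the distance between the endpoints of each arc tends to infinity.

Take two consecutive arcs of the system, running from $p_n^-$ to $p_n$ and from $p_n$ to $p_n^+$. The three points are equidistant from $o$, so
$$(p_n^\pm\cdot o)_{p_n}=\tfrac12d(p_n,p_n^\pm)\to\infty .$$
Hyperbolicity of $\mathbb H^2$ gives $(p_n^-\cdot p_n^+)_{p_n}\to\infty$. Apply (H3) and translate by $f(p_n)^{-1}$. With indices taken modulo $s$, we obtain
$$\bigl(a_i(n)^{-1}\cdot b_i(n)\bigr)_1\to\infty,\qquad\bigl(b_i(n)^{-1}\cdot a_{i+1}(n)\bigr)_1\to\infty .$$

Shrink $I$ so that $a_i(n)\to\xi_i^+$ and $a_i(n)^{-1}\to\xi_i^-$ for every $i$, with limits in $\partial G$. By (H1),
$$b_i(n)\to\xi_i^-,\qquad b_i(n)^{-1}\to\xi_{i+1}^+.\tag{7}$$

**Step 4: the contradiction.** By Lemma 3, we can fix $m\in I$ such that
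$$a_i(m)\xi_i^-\ne\xi_i^+\qquad\text{for all }i.\tag{8}$$
For $n\in I$ put
$$h_i(n)=a_i(m)b_i(n)\cdots a_s(m)b_s(n).$$
We show by downward induction on $i$ that $h_i(n)\to a_i(m)\xi_i^-$ as $n\to\infty$.

For $i=s$ this follows from (7). Suppose that $h_{i+1}(n)\to a_{i+1}(m)\xi_{i+1}^-$. By (7) and (8), this limit differs from the limit of $b_i(n)^{-1}$. So (H4) gives $b_i(n)h_{i+1}(n)\to\xi_i^-$. Multiplying on the left by $a_i(m)$ completes the induction.

Thus $h_1(n)$ converges to a point of $\partial G$. But $h_1(n)=1$ for every $n\in I$ by (S2), a contradiction. ∎

## 7. Proof of Corollary C

**(1)** This follows from Proposition 2 and Theorem B(4).

**(2)** A graph that is not a disjoint union of cliques contains an induced path on three vertices. The three corresponding generators generate $F_2\times\mathbb Z$, so the group is not MCF. A disjoint union of cliques gives a free product of free abelian groups, which is MCF by [Ho] and [KS].

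**(3)** The group is the free product of the groups of the prime summands. By [KS] and closure under subgroups, it suffices to treat a prime manifold. In the three listed geometries the group is virtually abelian, hence MCF. Otherwise, by geometrisation (see [AFW, Chapter 1]), one of the following cases occurs.

* The manifold is modelled on Nil or Sol. Its group is amenable and not virtually abelian, so Theorem B(2) excludes it.
* The group contains the group of a finite-volume hyperbolic 3-manifold. That subgroup is not MCF, by [GKS].
* The group contains the group of a compact Seifert manifold over a hyperbolic orbifold. That subgroup contains $F_2$, and it has a subgroup of index at most 2 with a central element of infinite order. Theorem B(3) excludes it. ∎

The argument in the last case applies to both uniform and non-uniform lattices in the geometries $\mathbb H^2\times\mathbb R$ and $\widetilde{\mathrm{SL}}_2(\mathbb R)$.

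These results suggest that the MCF groups are exactly the fundamental groups of finite graphs of finitely generated virtually abelian groups with finite edge groups. We have proved this for amenable groups, hyperbolic groups, right-angled Artin groups and closed orientable 3-manifold groups. We do not prove it in general.
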